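# A short proof of the expressiveness criterion for graded behavioural preorders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford, Milius and Schröder showed that a graded modal logic satisfying two separation conditions characterizes the behavioural preorder of a depth-1 graded monad on posets. Their proof rests on a deduction system for inequations and on a coequalizer description of the monad multiplication. We give a self-contained proof that uses neither. We cut the free model off at level $n$, attach a given one-step algebra on top, and apply freeness once. The argument covers arbitrary ordered arities. We also show that a surjectivity statement on the original route is false in that generality.

## 1. Previous work and what is new

The main result of Ford, Milius and Schröder [1, Thm. VII.2] says that a depth-0 and depth-1 separating graded logic is expressive. It is the ordered version of a criterion of Dorsch, Milius and Schröder [2], in the framework of Milius, Pattinson and Schröder [3].

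The last step of its proof is a short induction on modal depth. The substance is the fact that makes this induction possible:

> (∗) If a graded monad is presented by a depth-1 theory, then each $M_1$-algebra $(M_nX,M_{n+1}X)$ is canonical.

This fact is needed both to define the semantics of formulas and to apply the separation hypothesis. In [1] it is reached in three stages.

1. Free models are built from a six-rule deduction system. This takes a subterm lemma, a substitution lemma and a soundness theorem [1, §§IV-B, IV-C and Appendix].
2. The multiplications are stated to be surjective, and $\mu^{1,n}$ to be a coequalizer of $M_0$-algebras [1, Prop. IV.29]. For the proof, the reader is referred to the analogous result on sets [3, Prop. 7.3].
3. The coequalizer property is converted into canonicity by [2, Lem. 5.3].

Later work on metric spaces [4], topological categories [5] and nominal sets [6] also goes through the coequalizer property, which there becomes part of the definition of "depth-1". I know of no earlier proof of (∗) that avoids it. Relational presentations are also treated in Ford's thesis [7], which I have not been able to consult.

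**What is new.**

* We prove (∗) directly, by splicing two algebras (Proposition 4). This gives the theorem at full strength from the definitions alone. There are no derivations, substitutions, decompositions of terms into layers, surjectivity arguments or colimits.
* We give a depth-1 theory whose multiplication $\mu^{1,1}$ is not surjective (Section 4). So the statement used in stage 2 is false as written, and the shorter proof also closes a gap.

Several ingredients are old. Constructing free algebras from valid rather than derivable laws is Birkhoff's idea [8]. Reading operations off a monad algebra is standard. The observation that algebras for depth-1 theories can be assembled from one-step pieces is from [3]; here an elementary form of it, for models, is used to prove (∗). The final induction is that of [1, 2].

## 2. Definitions and statement

The definitions are those of [1]. All maps between posets are monotone. A family of maps $f$ with a common domain is *jointly order-reflecting* if $x\le y$ whenever $f(x)\le f(y)$ for all $f$.

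### Theories

Fix a set of operation symbols $\sigma$. Each has a finite poset $P$ as its *arity* and a *depth* $d\in\{0,1\}$. An *algebra* $A$ consists of posets $A_0,A_1,\dots$, its *levels*, and monotone maps
$$\sigma^A\colon \mathrm{Pos}(P,A_m)\to A_{m+d}.$$
So $\sigma^A(x_i)$ makes sense when $(x_i)_{i\in P}$ is a monotone family in one level. A *homomorphism* is a levelwise family of maps preserving the operations. We omit level indices when they are clear.

The *shift* $A^{(m)}$ has levels $A_m,A_{m+1},\dots$. We also use algebras with only one or two levels, such as $(A_m,A_{m+1})$.

*Terms* over a poset $X$ are generated as follows. Each $x\in X$ has depth $0$. If all $t_i$ ($i\in P$) have depth $k$, then $\sigma(t_i)$ has depth $k+d$. A term carries its depth, so a constant gives one term of each depth $\ge d$.

A *valuation* is a map $v\colon X\to A_m$. The value $t^A(v)\in A_{m+k}$ of a depth-$k$ term is given by
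$$x^A(v)=v(x),\qquad \sigma(t_i)^A(v)=\sigma^A\big(t_i^A(v)\big).$$
The latter is defined exactly when the $t_i^A(v)$ are defined and form a monotone family. The computation involves only the levels $m,\dots,m+k$. By induction on $t$, every homomorphism $g\colon A\to B$ satisfies
$$g\big(t^A(v)\big)=t^B(gv)\quad\text{whenever } t^A(v)\text{ is defined.}\tag{1}$$

An *inequation* $s\le t$ is a pair of terms of equal depth over the same poset. An algebra *satisfies* it if $s^A(v)$ and $t^A(v)$ are defined and $s^A(v)\le t^A(v)$, for every valuation $v$ for which the level of these values exists.

A *depth-1 theory* is given by a set of inequations of depth at most $1$, its *axioms*. Fix one. A *model* is an algebra, with all levels present, that satisfies the axioms. Shifts of models are models.

### The induced graded monad

Let $FX$, with $\eta\colon X\to(FX)_0$, be the free model on $X$. That is, every map $v\colon X\to A_0$ into a model extends along $\eta$ to a unique homomorphism $v^*\colon FX\to A$. Existence is proved in Lemma 2. Put
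$$M_kX=(FX)_k,\qquad M_kf=(\eta f)^*_k,\qquad \mu^{k,m}=(\mathrm{id}_{M_mX})^*_k\colon M_kM_mX\to M_{k+m}X,$$
where the last extension is taken into $(FX)^{(m)}$. Functoriality, naturality and the graded monad laws hold because homomorphisms that agree on generators are equal. A graded monad is *depth-1* if it arises in this way, up to isomorphism.

An *$M_1$-algebra* $B$ consists of posets $B_0,B_1$ and maps $b^{j,k}\colon M_jB_k\to B_{j+k}$, for $j+k\le1$, such that
$$b^{0,k}\circ\eta=\mathrm{id},\qquad b^{d+j,k}\circ\mu^{d,j}=b^{d,j+k}\circ M_db^{j,k}\quad(d+j+k\le1).\tag{2}$$
In particular, $B_0$ and $B_1$ are algebras for the monad $M_0$. A *morphism* $A\to B$ of $M_1$-algebras is a pair of maps $(g_0,g_1)$ such that
$$g_{j+k}\circ a^{j,k}=b^{j,k}\circ M_jg_k\quad(j+k\le1).\tag{3}$$

An $M_1$-algebra $A$ is *canonical* if, for every $M_1$-algebra $B$, every $M_0$-morphism $h\colon A_0\to B_0$ extends to a unique morphism $(h,g)\colon A\to B$. The pair $(M_nX,M_{n+1}X)$ is an $M_1$-algebra with structure maps $\mu^{j,n+k}$.

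### Graded logics

A *graded logic* has an $M_0$-algebra $(\Omega,o)$ of truth values, and sets of

* *truth constants* $c\colon1\to\Omega$;
* *propositional operators*, which are $M_0$-morphisms $p\colon\Omega^r\to\Omega$;
* *modalities* $L$, which are $M_1$-algebras whose levels are the $M_0$-algebras $\Omega^r$ and $\Omega$.

Only unary modalities are written out in [1], but higher arities cost nothing here. For canonical $A$ and $M_0$-morphisms $f_1,\dots,f_r\colon A_0\to\Omega$, write $L(f_1,\dots,f_r)\colon A_1\to\Omega$ for the unique map that extends $\langle f_1,\dots,f_r\rangle$ to a morphism $A\to L$.

The formulas of depth $0$ are the propositional combinations of truth constants. Those of depth $n+1$ are the propositional combinations of formulas $L(\varphi_1,\dots,\varphi_r)$, where all $\varphi_i$ have depth $n$. A depth-$n$ formula is evaluated as an $M_0$-morphism $M_n1\to\Omega$ by
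$$[\![c]\!]=o\circ M_0c,\qquad [\![p(\varphi_i)]\!]=p\circ\langle[\![\varphi_i]\!]\rangle,\qquad [\![L(\varphi_i)]\!]=L([\![\varphi_i]\!]).$$
The last clause presupposes (∗).

The logic is *depth-0 separating* if the maps $[\![c]\!]$ are jointly order-reflecting. It is *depth-1 separating* if the following holds for every canonical $A$: whenever $\mathfrak A$ is a jointly order-reflecting set of $M_0$-morphisms $A_0\to\Omega$ that is closed under the propositional operators, the maps $L(f_1,\dots,f_r)$ with $f_i\in\mathfrak A$ are jointly order-reflecting.

Finally, let $G$ be a functor on posets and $\alpha\colon G\to M_1$ a natural transformation. For a coalgebra $\gamma\colon X\to GX$ put
$$\gamma^{(0)}=\eta,\qquad \gamma^{(n+1)}=\mu^{1,n}\circ M_1\gamma^{(n)}\circ\alpha\circ\gamma,\qquad \gamma_n=M_n{!}\circ\gamma^{(n)}\colon X\to M_n1.$$
A state $y$ of a coalgebra $\delta$ *refines* a state $x$ of $\gamma$ if $\gamma_n(x)\le\delta_n(y)$ for all $n$. For $\varphi$ of depth $n$, put $[\![\varphi]\!]_\gamma=[\![\varphi]\!]\circ\gamma_n$.

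**Theorem** ([1, Thm. VII.2]). *For a depth-1 graded monad on posets, the evaluation of formulas is well defined. If the logic is depth-0 and depth-1 separating, then for every $n$ the evaluations $M_n1\to\Omega$ of the depth-$n$ formulas are jointly order-reflecting. Consequently, $y$ refines $x$ if and only if $[\![\varphi]\!]_\gamma(x)\le[\![\varphi]\!]_\delta(y)$ for all formulas $\varphi$.*

## 3. The proof

Call an inequation *valid* if every model satisfies it. Call a term $t$ *total* if $t\le t$ is valid, that is, if $t$ is defined at all valuations in all models. By the definition of evaluation,
$$\sigma(t_i)\text{ is total}\iff t_i\le t_j\text{ is valid for all } i\le j\text{ in }P.\tag{4}$$

The first lemma disposes of partiality.

**Lemma 1.** *An algebra $A$ is a model provided that $s^A(v)\le t^A(v)$ whenever $s\le t$ is valid of depth at most $1$ and both values are defined.*

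*Proof.* The axioms are valid, and their sides are total terms of depth at most $1$. So it suffices to show, by induction, that such terms are defined at every valuation $v$ in $A$. Variables are. If $\sigma(t_i)$ is total, then the $t_i$ are total and hence defined at $v$. Their values form a monotone family by (4) and the hypothesis. ∎

**Lemma 2.** *The free model $FX$ exists. Its level $M_kX$ consists of the classes $[t]$ of total depth-$k$ terms over $X$, with $[s]\le[t]$ if and only if $s\le t$ is valid.*

*Proof.* Validity preorders the total terms of depth $k$. Let $(FX)_k$ be the associated poset, and put
$$\eta(x)=[x],\qquad \sigma^{FX}([t_i])=[\sigma(t_i)].$$
These are well defined and monotone, by (4) and because valuations and the operations of models are monotone.

For a model $A$ and $v\colon X\to A_0$, the formula $v^*[t]=t^A(v)$ defines a homomorphism extending $v$. By induction, $[t]=t^{FX}(\eta)$ for total $t$, so by (1) it is the only one.

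Since shifts of models are models, validity can be tested on valuations into level $0$. Thus the maps $v^*$, for all $A$ and $v$, are jointly order-reflecting on each level. Now let $s\le t$ be valid, with both sides defined at a valuation $w$ in $FX$. By (1),
$$v^*\big(s^{FX}(w)\big)=s^A(v^*w)\le t^A(v^*w)=v^*\big(t^{FX}(w)\big)$$
for all $A$ and $v$. Hence $s^{FX}(w)\le t^{FX}(w)$, and $FX$ is a model by Lemma 1. ∎

The graded monad is therefore given by
$$M_kf\,[t]=t^{FY}(\eta f)\quad(f\colon X\to Y),\qquad \mu^{k,m}[t]=t^{FX}(\mathrm{id}_{M_mX}).\tag{5}$$

We regard each $M_1$-algebra $B$ as a two-level algebra. For $\sigma$ of depth $d$ and a monotone family $(x_i)$ in $B_k$, with $d+k\le1$, put
$$\sigma^B(x_i)=b^{d,k}[\sigma(x_i)].$$
This is monotone in $(x_i)$, because $[\sigma(x_i)]=\sigma^{FB_k}(\eta x_i)$. By (5), the operations so obtained on $(M_nX,M_{n+1}X)$ are those of $FX$.

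**Lemma 3.**

*(a) Every $M_1$-algebra satisfies all valid inequations of depth at most $1$.*

*(b) The morphisms between $M_1$-algebras are exactly the homomorphisms. Also, an $M_0$-morphism between their $0$-th levels preserves the depth-$0$ operations.*

*Proof.* Fix $k\in\{0,1\}$. The maps $b^{j,k}\colon M_jB_k\to B_{j+k}$ preserve the operations. Indeed, let $(y_i)$ be a monotone family in $M_jB_k$, and let $d+j+k\le 1$. By (5), the second law in (2), applied to $[\sigma(y_i)]\in M_dM_jB_k$, reads
$$b^{d+j,k}\big(\sigma^{FB_k}(y_i)\big)=\sigma^B\big(b^{j,k}y_i\big).$$
Every valuation $v$ into $B_k$ equals $b^{0,k}\eta v$. So for total $t$ of depth $j\le1-k$, (1) and (5) show that $t^B(v)$ is defined and
$$t^B(v)=b^{j,k}\big(t^{FB_k}(\eta v)\big)=b^{j,k}\big(M_jv\,[t]\big).\tag{6}$$
The right side is monotone in $[t]$, which proves (a).

By (6), equation (3) applied to $[t]\in M_jA_k$ reads
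$$g_{j+k}\big(t^A(\mathrm{id})\big)=t^B(g_k).$$
Homomorphisms satisfy this by (1). Conversely, for $t=\sigma(x_i)$ it says that $\sigma$ is preserved. The case $j=k=0$ gives the last claim. ∎

**Proposition 4.** *For all $n$ and $X$, the $M_1$-algebra $(M_nX,M_{n+1}X)$ is canonical.*

*Proof.* Let $B$ be an $M_1$-algebra and $h\colon M_nX\to B_0$ an $M_0$-morphism. Splice $B$ onto $FX$ along $h$, forming the algebra
$$C=(M_0X,\ \dots,\ M_nX,\ B_1,\ 1,\ 1,\ \dots).$$
Operations with values in levels $\le n$ are those of $FX$. Those with values in levels $\ge n+2$ are trivial. Those with values in $C_{n+1}=B_1$ are
$$\sigma^C(x_i)=\sigma^B(hx_i)\ \text{ if }\sigma\text{ has depth }1,\qquad \sigma^C(y_i)=\sigma^B(y_i)\ \text{ if }\sigma\text{ has depth }0.$$
By construction and Lemma 3(b), $e=(h,\mathrm{id})$ is a homomorphism $(C_n,C_{n+1})\to B$.

*The algebra $C$ is a model.* We use Lemma 1. Let $s\le t$ be valid of depth at most $1$, with both sides defined at $v$ and with values in $C_\ell$.

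* If $\ell\le n$, the values are computed in the model $FX$, so the inequality holds.
* If $\ell\ge n+2$, the values are equal.
* If $\ell=n+1$, then $v$ maps into $C_n$ or $C_{n+1}$, because the depth is at most $1$. So (1) and Lemma 3(a) give $s^C(v)=s^B(ev)\le t^B(ev)=t^C(v)$.

*The extension of $h$.* By freeness, exactly one homomorphism $FX\to C$ extends $\eta\colon X\to C_0$. On levels $\le n$ it sends $[t]$ to $t^C(\eta)=t^{FX}(\eta)=[t]$. So there is exactly one map $g\colon M_{n+1}X\to B_1$ for which
$$(\mathrm{id},\dots,\mathrm{id},\ g,\ !,\ !,\dots)\colon FX\to C$$
is a homomorphism. Written out, this condition on $g$ is
$$g\big(\sigma^{FX}(x_i)\big)=\sigma^B(hx_i)\ \text{ for depth }1,\qquad g\big(\sigma^{FX}(y_i)\big)=\sigma^B(gy_i)\ \text{ for depth }0.$$
By Lemma 3(b), it says exactly that $(h,g)$ is a morphism of $M_1$-algebras. ∎

*Proof of the Theorem.* By Proposition 4, each $(M_n1,M_{n+1}1)$ is canonical, so evaluation is well defined. Let $\mathfrak A_n$ be the set of evaluations of depth-$n$ formulas. It consists of $M_0$-morphisms and is closed under the propositional operators.

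The set $\mathfrak A_0$ is jointly order-reflecting by depth-0 separation. If $\mathfrak A_n$ is jointly order-reflecting, then by depth-1 separation so are the maps $L(f_1,\dots,f_r)$ with $f_i\in\mathfrak A_n$. These belong to $\mathfrak A_{n+1}$, which completes the induction.

Evaluations are also monotone. So $\gamma_n(x)\le\delta_n(y)$ holds if and only if $[\![\varphi]\!]_\gamma(x)\le[\![\varphi]\!]_\delta(y)$ for all $\varphi$ of depth $n$. Taking all $n$ gives the last claim. ∎

The proof uses no assumption on $G$. It does not use finiteness of arities either, if terms are read as well-founded trees.

## 4. The multiplication need not be surjective

This section is not needed for the theorem. Over sets, every element of $M_{n+1}X$ comes from $M_1M_nX$, so maps out of $M_{n+1}X$ can be defined on such representatives. Proposition IV.29 of [1] asserts the same surjectivity over posets. It fails for ordered arities, because a term may be total for a reason that spans three levels.

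**Proposition 5.** *There is a finite depth-1 theory such that $\mu^{1,1}\colon M_1M_1X\to M_2X$ is not surjective for any $X$.*

*Proof.* Take depth-0 constants $l,p,q,u$, a unary depth-1 operation $a$, and a depth-0 operation $\tau$ whose arity is the two-element chain. Take three axioms of depth $1$ over the empty poset:
$$l\le a(p),\qquad p\le q,\qquad a(q)\le u.$$
In a model, $p\le q$ holds at all levels $\ge1$. Hence $l\le a(p)\le a(q)\le u$ holds at all levels $\ge2$, and the depth-2 term $\tau(l,u)$ is total.

Let $Z$ be the model in which every level is $(\mathbb Z,\le)$ and
$$l=-2,\quad p=q=0,\quad u=3,\quad a(x)=0,\quad \tau(x,y)=x+y.$$
We claim that no total depth-1 term takes the value $1$ in $Z$.

To see this, define an algebra $D$ by
$$D_0=\mathbb Z\sqcup\mathbb Z,\qquad D_1=2\mathbb Z\sqcup3\mathbb Z,\qquad D_k=\mathbb Z\quad(k\ge2),$$
where the left and right summands are incomparable. All operations have the same numerical values as in $Z$. In levels $0$ and $1$, the summands are chosen as follows:

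* $\tau$ and $a\colon D_0\to D_1$ keep the side of their arguments;
* $u$ lies on the right in both levels, and $q$ lies on the right in level $0$;
* in all other cases, constants lie on the left.

In $D_1$, the axioms read $-2\le0$ on the left, $0\le0$ on the left, and $0\le3$ on the right. In higher levels they hold as in $Z$. So $D$ is a model, and forgetting sides is a homomorphism $D\to Z$.

Every valuation into $Z_0$ lifts to the left summand of $D_0$. By (1), the value of a total depth-1 term at such a valuation therefore lies in $2\mathbb Z\cup3\mathbb Z$. Since $Z$ equals its shifts, the claim follows.

Now let $g\colon FX\to Z$ extend the constant map $0$. For every $[t]\in M_1M_1X$, equations (5) and (1) give
$$g_2\big(\mu^{1,1}[t]\big)=t^Z(g_1)\neq1.$$
But $g_2[\tau(l,u)]=-2+3=1$. So $[\tau(l,u)]$ is not in the image of $\mu^{1,1}$. ∎

The concrete theories in [1] all have discrete arities, so this counterexample does not concern them. Proposition 4 shows that canonicity, and with it the main theorem, holds for all arities.
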